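\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Asymptotically stable three-dimensional bright multi-soliton sheets
in Bose-Einstein condensates with time-space modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The (3+1)-dimensional Gross-Pitaevskii (GP) equation with modulated trap,
nonlinearity and gain/loss has exact planar bright $N$-soliton solutions, but
even the one-soliton is unstable to transverse perturbations. We show that a
saddle-shaped phase, maintained by an additional expulsive transverse potential
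of arbitrarily small strength $\lambda^2$, removes the instability. The density,
the nonlinearity and the gain/loss are unchanged. For every $N$ and every
$\lambda>0$ we prove, for the full nonlinear equation, that small localized
three-dimensional perturbations stay small in $L^2$ and decay uniformly in space
at any exponential rate below $\lambda$ in the similarity time. The exponent
$\lambda$ is optimal, and collisions and bound states are included. More
generally, any smooth bounded one-dimensional solution is stabilized once
$\lambda$ exceeds its linear growth rate.
\end{abstract}

\maketitle

\section{Introduction}

Bright matter-wave solitons form in attractive Bose-Einstein condensates when
the interaction compensates dispersion. They have been observed in thin
waveguides \cite{exp}, where the motion is nearly one-dimensional. In three
dimensions they are threatened by collapse and by transverse instability.

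Time-dependent traps and scattering lengths offer a route to exact
three-dimensional solutions, because similarity transformations can reduce the
GP equation to the integrable nonlinear Schr\"odinger (NLS) equation
\cite{belic,YK}. In this way Yan and Hang \cite{YH} obtained breathing bright
$N$-solitons with zigzag trajectories. Rogue waves were constructed similarly
\cite{YKA}. These solutions depend on one linear combination of the coordinates,
so they are sheets. Their stability has been examined by simulation \cite{YH}
and by a variational approximation \cite{petrovic}. A bright soliton sheet,
however, is subject to the instability of Zakharov and Rubenchik \cite{ZR,KP},
which is known to persist nonlinearly in two dimensions \cite{RT}. As explained
in Sec.~III, the modulation used in Ref.~\cite{YH} does not remove it.

Several remedies for transverse instability are known. A single soliton is
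stable if the transverse size of the system is small enough to exclude the
unstable wavelengths \cite{narrow}. Linear and numerical studies show that
barriers, nonlocal interactions and supersolid order can weaken or suppress the
instability \cite{remedies}. A fast uniform flow makes the instability of a dark
soliton convective \cite{conv}, so that perturbations are carried away while they
continue to grow. Carles \cite{carles} proved that a strong expulsive potential
prevents collapse of finite-norm solutions. To our knowledge there is no
nonlinear stability theorem for a bright soliton sheet of the cubic GP equation
with unbounded transverse directions, for one soliton or for several.

In this work we prove such a theorem for all $N$. The sheet is placed in a
saddle flow, which stretches it in one direction and compresses it in the other.
Every transverse wave vector, apart from a set of measure zero, is then swept out
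of the unstable band. The idea that stretching limits the growth of a
perturbation comes from fluid mechanics \cite{stretch}. We also use the standard
tools of normal forms and commuting vector fields \cite{tools}, and Kaup's
squared eigenfunctions \cite{kaup}.

Section II introduces the model and Sec.~III its exact solutions. Section IV
proves a general stability criterion. Section V verifies it for all bright
$N$-solitons and shows that the rates are optimal. Dark solitons and the limits
of the result are discussed in Sec.~VI.

\section{The GP model}

We use the dimensionless model of Ref.~\cite{YH},
\begin{equation}\label{gp}
i\psi_t=\Big[-\tfrac12\nabla^2+v(t,{\bf r})+g(t)|\psi|^2\Big]\psi+i\gamma(t)\psi,
\qquad {\bf r}=(x,y,z),
\end{equation}
with the harmonic potential
$v=\frac12\alpha^2(t)x^2+\frac12\alpha_\perp^2(t)(y^2+z^2)$. Negative values of
$\alpha^2$ and $\alpha_\perp^2$ describe expulsion.

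Choose a smooth width $\nu(t)>0$, a continuous gain/loss $\gamma(t)$, and
constants $\rho_0>0$, $\lambda\ge0$ and $\GG=\pm1$. Put
\begin{equation}\label{coef}
\rho(t)=\rho_0\,\nu^{-3/2}e^{\int_0^t\gamma},\qquad
g=\frac{\GG}{\rho^2\nu^2},\qquad
\alpha^2=-\frac{\ddot\nu}{\nu},\qquad
\alpha_\perp^2=\alpha^2-\frac{\lambda^2}{\nu^4}.
\end{equation}
The examples of Ref.~\cite{YH} have $\GG=-1$, $\lambda=0$ and
\begin{equation}\label{dn}
\nu(t)=\frac{1}{\beta_0\,{\rm dn}(t,m)},\qquad \gamma(t)=\gamma_0\,{\rm cn}(t,n),
\qquad 0\le m<1,\quad 0\le n\le1,
\end{equation}
once the $x$ axis is taken normal to the sheet. Our only change to the model is
the last term in Eq.~(\ref{coef}). With the choice (\ref{dn}), all coefficients
remain bounded in time.

\section{Similarity solutions}

Introduce the variables
\begin{equation}
\tau=\int_0^t\frac{dt'}{\nu^2},\qquad \xi=\frac{x}{\nu},\qquad
Y=\frac{y\,e^{-\lambda\tau}}{\nu},\qquad Z=\frac{z\,e^{\lambda\tau}}{\nu},
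\end{equation}
and write
\begin{equation}\label{lens}
\psi=\rho(t)\,e^{i\varphi}\,u(\tau,\xi,Y,Z),\qquad
\varphi=\frac{\dot\nu}{2\nu}|{\bf r}|^2+\frac{\lambda}{2\nu^2}(y^2-z^2).
\end{equation}
This is the usual lens transformation \cite{lens} with the three scales
$(\nu_1,\nu_2,\nu_3)=(\nu,\nu e^{\lambda\tau},\nu e^{-\lambda\tau})$. Indeed,
$\varphi=\sum_j\dot\nu_jx_j^2/(2\nu_j)$, and
\[
\frac{\ddot\nu_2}{\nu_2}=\frac{\ddot\nu_3}{\nu_3}
=\frac{\ddot\nu}{\nu}+\frac{\lambda^2}{\nu^4}=-\alpha_\perp^2,
\qquad \nu_1\nu_2\nu_3=\nu^3 .
\]
Hence $\varphi_t+\frac12|\nabla\varphi|^2+v=0$ and
$\dot\rho/\rho+\frac12\nabla^2\varphi=\gamma$, and the new coordinates move with
the velocity $\nabla\varphi$. Equation (\ref{gp}) is therefore equivalent to
\begin{equation}\label{ueq}
iu_\tau=-\tfrac12\big(u_{\xi\xi}+e^{-2\lambda\tau}u_{YY}+e^{2\lambda\tau}u_{ZZ}\big)
+\GG|u|^2u .
\end{equation}
Every solution of the one-dimensional equation
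\begin{equation}\label{nls}
i\Phi_\tau=-\tfrac12\Phi_{\xi\xi}+\GG|\Phi|^2\Phi
\end{equation}
thus gives the exact solution
\begin{equation}\label{exact}
\psi_\Phi=\rho(t)\,e^{i\varphi}\,\Phi\big(\tau(t),x/\nu(t)\big)
\end{equation}
of Eq.~(\ref{gp}). Its density does not depend on $\lambda$. For the choice
(\ref{dn}) it has exactly the breathing, the zigzag trace and the collisions
found in Ref.~\cite{YH}. The simplest case, $\nu=\rho=1$ and $\gamma=0$, is
\[
\psi_\Phi=e^{i\lambda(y^2-z^2)/2}\,\Phi(t,x),\qquad
v=-\tfrac12\lambda^2(y^2+z^2),\qquad g=\GG,
\]
which needs neither gain nor modulation.

For $\lambda=0$, Eq.~(\ref{ueq}) is the constant-coefficient three-dimensional
NLS equation, whatever $\nu$ and $\gamma$ are. For $\GG=-1$, the soliton of
amplitude $r_1$ then has exponentially growing modes at all transverse
wavenumbers between $0$ and $\sqrt3\,r_1$ \cite{ZR,KP}. The one-soliton of
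Ref.~\cite{YH} is therefore unstable for every modulus $m$. The stability
reported there for small $m$ does not extend to transverse perturbations. From
now on $\lambda>0$.

\section{Stability of the similarity solutions}

Let $\Phi$ solve Eq.~(\ref{nls}) and be bounded, together with each of its
derivatives, for $\tau\ge0$. With $u=\Phi+w$, Eq.~(\ref{ueq}) becomes
\begin{equation}\label{weq}
w_\tau=Lw+\NN(w),\qquad
Lw=\tfrac i2\big(w_{\xi\xi}+e^{-2\lambda\tau}w_{YY}+e^{2\lambda\tau}w_{ZZ}\big)+Vw,
\end{equation}
where
\[
Vw=-i\GG\big(2|\Phi|^2w+\Phi^2\bar w\big),\qquad
\NN(w)=-i\GG\big(2\Phi|w|^2+\bar\Phi w^2+|w|^2w\big).
\]
For the linearized equation, the Fourier transform $W$ of $(w,\bar w)^T$ in
$(Y,Z)$, with wave vector $(p,q)$, satisfies
\begin{equation}\label{mode}
W_\tau=(-i\sigma_3A+\VV_d+\VV_o)W,\qquad A=-\tfrac12\partial_\xi^2+\kappa(\tau),
\qquad \kappa=\tfrac12\big(p^2e^{-2\lambda\tau}+q^2e^{2\lambda\tau}\big).
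\end{equation}
Here $\sigma_3={\rm diag}(1,-1)$ and
\[
\VV_d=-2i\GG|\Phi|^2\sigma_3,\qquad
\VV_o=-i\GG\begin{pmatrix}0&\Phi^2\\-\bar\Phi^2&0\end{pmatrix}.
\]
Let $S_{pq}(\tau,s)$ be the propagator of Eq.~(\ref{mode}) on
$L^2(\R;\mathbb C^2)$. Since $-i\sigma_3A+\VV_d$ is skew-adjoint,
\begin{equation}\label{crude}
\|S_{pq}(\tau,s)\|\le e^{\|\Phi\|_\infty^2(\tau-s)},\qquad 0\le s\le\tau .
\end{equation}
The propagator $S_{00}$ is that of the linearized one-dimensional equation.
Define the \emph{growth rate} of $\Phi$ by
\begin{equation}
\mu=\inf\Big\{a>0:\ \sup_{0\le s\le\tau}e^{-a(\tau-s)}\|S_{00}(\tau,s)\|<\infty\Big\}.
\end{equation}
Then $0\le\mu\le\|\Phi\|_\infty^2$. No transverse perturbation enters this
definition.

\begin{theorem}\label{main}
Let $\lambda>\mu$ and $0<c<\lambda-\mu$. There are $\delta_0,C>0$, depending on
$\Phi,\lambda,c$, with the following property. If
\[
\delta=\|(1+Z^2)w_0\|_{H^4(\R^3)}\le\delta_0,
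\]
then the solution $w$ of Eq.~(\ref{weq}) with $w(0)=w_0$ exists for all
$\tau\ge0$, is continuous with values in $H^2(\R^3)$, and obeys
\begin{equation}\label{decay}
\|w(\tau)\|_{L^\infty(\R^3)}\le C\delta\,e^{-c\tau}.
\end{equation}
If $\lambda>2\mu$, then also $\|w(\tau)\|_{L^2(\R^3)}\le C\delta$ for all
$\tau\ge0$.
\end{theorem}

Fix numbers $a,b$ with $\mu<a<b<\lambda-c$. If $\lambda>2\mu$, take also
$b<\lambda/2$. Constants $C$ may depend on these choices, but not on $p,q$ or on
time.

\subsection{Amplification of one transverse mode}

\begin{lemma}\label{lmode}
For $0\le s\le\tau$ we have $\|S_{pq}(\tau,s)\|\le CR_q$, where
\[
R_q=\min\Big\{e^{a(\tau-s)},\ \max\big(1,(|q|e^{\lambda s})^{-a/\lambda}\big)\Big\}.
\]
\end{lemma}

\begin{proof}
Choose $a_0\in(\mu,a)$ and $C_0\ge1$ such that
$\|S_{00}(\tau,s)\|\le C_0e^{a_0(\tau-s)}$. Put
$\kappa_0=\min\{1/2,(a-a_0)/C_0\}$ and $\kappa_1=1+\|\Phi\|_\infty^2$. Since
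$\kappa$ is convex in time, $[s,\tau]$ splits into at most five intervals of the
following three kinds.

\emph{(i) $\kappa\le\kappa_0$.} There is at most one such interval. Treat
$-i\kappa\sigma_3$ as a perturbation of the generator of $S_{00}$. Duhamel's
formula and Gronwall's inequality bound the amplification by $C_0e^{a\ell}$,
where $\ell$ is the length of the interval. At each time $s'$ in it we have
$|q|e^{\lambda s'}\le1$. Hence $e^{a\ell}\le R_q$.

\emph{(ii) $\kappa_0\le\kappa\le\kappa_1$.} The larger of the two terms of
$\kappa$ lies in $[\kappa_0/2,\kappa_1]$. These intervals thus have total length
at most $\lambda^{-1}\ln(2\kappa_1/\kappa_0)$, and (\ref{crude}) bounds the
amplification by a constant.

\emph{(iii) $\kappa\ge\kappa_1$.} We remove $\VV_o$ by the off-diagonal operator
\[
B=\int_0^\infty e^{-\vartheta A}\,i\sigma_3\VV_o\,e^{-\vartheta A}\,d\vartheta,
\qquad AB+BA=i\sigma_3\VV_o .
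\]
Since $\|e^{-\vartheta A}\|\le e^{-\vartheta\kappa}$ and
$|\kappa_\tau|\le2\lambda\kappa$,
\[
\|B\|\le\frac{\|\Phi\|_\infty^2}{2\kappa}\le\frac12,\qquad
\|B_\tau\|\le\frac C\kappa .
\]
As $B$ anticommutes with $\sigma_3$, we have
$[B,-i\sigma_3A]=i\sigma_3(AB+BA)=-\VV_o$. Therefore $\widetilde W=(1+B)W$
satisfies
\[
\widetilde W_\tau=(-i\sigma_3A+\VV_d)\widetilde W
+\big(B_\tau+B\VV_d+B\VV_o-\VV_dB\big)W .
\]
The computation is valid for $W\in H^2$, a space preserved by $B$, and the
resulting bound extends by density. The first operator on the right is
skew-adjoint, so $\partial_\tau\|\widetilde W\|\le C\kappa^{-1}\|\widetilde W\|$.
One of the two terms of $\kappa$ is at least $\kappa_1/2$, so the integral of
$\kappa^{-1}$ over these intervals is at most $2/(\lambda\kappa_1)$. The
amplification is again bounded by a constant.

Multiplying the bounds for the five intervals proves the lemma.
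\end{proof}

\subsection{Linear estimates}

Let $\HH^n=H^n(\R^2_{\xi,Y})$. Regard $f(\xi,Y,Z)$ as a function of $Z$ with
values in $\HH^n$, and let $\hat f(q)=\int fe^{-iqZ}dZ$. Define
\[
|f|_n=\|f\|_{L^2_Z\HH^n},\qquad [f]_n=\sup_q\|\hat f(q)\|_{\HH^n},\qquad
\|f\|_{n,\tau}=e^{-b\tau/2}|f|_n+e^{-b\tau}[f]_n .
\]
Note that $[f]_n\le\|f\|_{L^1_Z\HH^n}$. Complex conjugation preserves these
norms. Multiplication by $\Phi$, or by a derivative of $\Phi$, is bounded in
them.

\begin{lemma}\label{llin}
If $f_\tau=Lf+F$ on $[0,T]$, then for $0\le n\le4$, with $C$ independent of $T$,
\[
\sup_{\tau\le T}\|f\|_{n,\tau}\le C\Big(\|f(0)\|_{n,0}+\sup_{\tau\le T}\|F\|_{n,\tau}\Big).
\]
\end{lemma}

\begin{proof}
Let $S(\tau,s)$ be the real-linear propagator of $f_\tau=Lf$.
Lemma~\ref{lmode} gives $[S(\tau,s)f]_0\le Ce^{a(\tau-s)}[f]_0$. Next,
\[
R_q^2\le e^{a(\tau-s)}\max\big(1,(|q|e^{\lambda s})^{-a/\lambda}\big),\qquad
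\int_{|q|\le e^{-\lambda s}}(|q|e^{\lambda s})^{-a/\lambda}dq=Ce^{-\lambda s},
\]
where the integral converges because $a<\lambda$. By Plancherel's theorem,
\begin{equation}\label{L2lin}
|S(\tau,s)f|_0\le Ce^{a(\tau-s)/2}\big(|f|_0+e^{-\lambda s/2}[f]_0\big).
\end{equation}
Since $b<\lambda$, these two bounds give
\[
\|S(\tau,s)f\|_{0,\tau}\le Ce^{-(b-a)(\tau-s)/2}\|f\|_{0,s}.
\]
Duhamel's formula proves the case $n=0$. The functions $f_Y$ and $f_\xi$ solve
the same equation with sources $F_Y$ and $F_\xi+V_\xi f$. The other cases follow
by induction on $n$.
\end{proof}

If $a<\lambda/2$, we may instead use
$R_q^2\le\max(1,(|q|e^{\lambda s})^{-2a/\lambda})$, which is still integrable at
$q=0$. This gives
\begin{equation}\label{L2unif}
|S(\tau,s)f|_0\le C\big(|f|_0+e^{-\lambda s/2}[f]_0\big)\qquad(a<\lambda/2).
\end{equation}

The decay comes from the growing dispersion in $Z$. We measure it with the
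operator $J=\frac i2e^{2\lambda\tau}\partial_Z^2+\lambda Z\partial_Z$.

\begin{lemma}\label{ldisp}
For every Schwartz function $f$ and $\tau\ge0$,
\[
\sup_Z\|f\|_{\HH^2}\le Ce^{-c\tau}\big(\|f\|_{2,\tau}+\|Jf\|_{2,\tau}\big).
\]
\end{lemma}

\begin{proof}
Put $\theta=e^{2\lambda\tau}q^2/(4\lambda)$ and $h=e^{i\theta}\hat f$. Then
\[
\lambda qh_q=-e^{i\theta}\big(\widehat{Jf}+\lambda\hat f\big),\qquad
2\pi f=\int e^{i(qZ-\theta)}h\,dq .
\]
Let $D=e^{b\tau}(\|f\|_{2,\tau}+\|Jf\|_{2,\tau})$. The $L^\infty_q\HH^2$ and
$L^2_q\HH^2$ norms of $h$ and of $qh_q$ are at most $CD$.

The range $|q|\le e^{-\lambda\tau}$ contributes at most $Ce^{-\lambda\tau}D$ to
the integral. On the remaining range we integrate by parts, using the Fresnel
bound
\[
\Big|\int_0^qe^{i(q'Z-\theta(q'))}dq'\Big|\le Ce^{-\lambda\tau},
\]
which is uniform in $q$ and $Z$. This range contributes at most
\[
Ce^{-\lambda\tau}\Big(\sup_q\|h\|_{\HH^2}
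+\int_{|q|\ge e^{-\lambda\tau}}\|h_q\|_{\HH^2}\,dq\Big)
\le C(1+\tau)e^{-\lambda\tau}D .
\]
In the last step we used the $L^\infty$ bound on $qh_q$ for $|q|\le1$, and the
Cauchy-Schwarz inequality for $|q|\ge1$. Finally,
$(1+\tau)e^{-(\lambda-b)\tau}\le Ce^{-c\tau}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

First let $w_0$ be a Schwartz function. The dispersive part of $L$ generates
unitary maps on each $H^n(\R^3)$, and these spaces are algebras for $n\ge2$.
The standard local theory therefore gives a unique Schwartz solution, which
continues as long as $\|w\|_\infty$ stays bounded.

The vector field $\Gamma=\partial_\tau+\lambda Z\partial_Z$ commutes with
$\partial_\tau$ and with $e^{2\lambda\tau}\partial_Z^2$. Equation (\ref{weq})
gives
\begin{align}
(\Gamma w)_\tau&=L\Gamma w+V_\tau w-i\lambda e^{-2\lambda\tau}w_{YY}+\Gamma\NN(w),
\label{Gw}\\
Jw&=\Gamma w-\tfrac i2\big(w_{\xi\xi}+e^{-2\lambda\tau}w_{YY}\big)-Vw-\NN(w).
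\label{Jw}
\end{align}
Define
\[
E(T)=\sup_{\tau\le T}\big(\|w\|_{4,\tau}+\|\Gamma w\|_{2,\tau}\big),\qquad
\chi(\tau)=\sup_Z\|w\|_{\HH^2}.
\]
Then $\|w\|_\infty\le C\chi$ and $\chi(0)\le C\delta$. We also have
$E(0)\le C\delta$. To see this, use $[f]_n\le C|(1+Z^2)^{1/2}f|_n$ and
$\Gamma w(0)=Lw_0+\NN(w_0)+\lambda Z\partial_Zw_0$.

Suppose that $E=E(T)\le1$ and that $\chi\le1$ on $[0,T]$. The space $\HH^2$ is
an algebra, and Moser's inequality gives
$\|fg\|_{\HH^4}\le C(\|f\|_{\HH^2}\|g\|_{\HH^4}+\|f\|_{\HH^4}\|g\|_{\HH^2})$.
Since $\Gamma$ obeys the Leibniz rule and commutes with conjugation, at each $Z$
we have
\begin{equation}\label{fiber}
\|\NN(w)\|_{\HH^4}+\|\Gamma\NN(w)\|_{\HH^2}
\le C\|w\|_{\HH^2}\big(\|w\|_{\HH^4}+\|\Gamma w\|_{\HH^2}\big).
\end{equation}
The right side has $L^2_Z$ norm at most $C\chi Ee^{b\tau/2}$. By the
Cauchy-Schwarz inequality its $L^1_Z$ norm is at most $CE^2e^{b\tau}$. Hence
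\begin{equation}\label{nonlin}
\|\NN(w)\|_{4,\tau}+\|\Gamma\NN(w)\|_{2,\tau}\le C(\chi E+E^2).
\end{equation}
Equation (\ref{Jw}) now gives $\|Jw\|_{2,\tau}\le CE$, and Lemma~\ref{ldisp}
gives
\begin{equation}\label{chi}
\chi(\tau)\le CEe^{-c\tau}.
\end{equation}
The right side of (\ref{nonlin}) is thus at most $CE^2$.

Apply Lemma~\ref{llin} to Eq.~(\ref{weq}) with $n=4$. This gives
$\sup_{\tau\le T}\|w\|_{4,\tau}\le C(\delta+E^2)$. Then apply it to
Eq.~(\ref{Gw}) with $n=2$, and use this bound for the two source terms linear in
$w$. The result is
\[
E\le C(\delta+E^2).
\]
For small $\delta$, continuity in $T$ shows that $E\le2C\delta$ and
$\chi\le C'\delta e^{-c\tau}$ throughout the time of existence. The solution is
therefore global and satisfies (\ref{decay}).

Now let $\lambda>2\mu$. By (\ref{fiber}) and (\ref{chi}),
\[
|\NN(w(s))|_0+e^{-\lambda s/2}[\NN(w(s))]_0
\le C\delta^2\big(e^{-(c-b/2)s}+e^{-(\lambda/2-b)s}\big).
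\]
For the $L^2$ bound we are free to take $c=\lambda/2$ and $b<\lambda/2$. Both
terms are then integrable in $s$, and Duhamel's formula with (\ref{L2unif})
gives $|w(\tau)|_0\le C\delta$.

For general $w_0$, approximate by Schwartz functions in the norm that defines
$\delta$. By (\ref{decay}) and Gronwall's inequality, on each finite time
interval the approximate solutions are bounded in $H^4$ and converge in $L^2$.
They therefore converge in $H^2$, and the estimates pass to the limit. \qed

\section{Bright solitons and soliton pairs}

Let $\GG=-1$. Equation (\ref{nls}) is the compatibility condition of the system
$\Psi_\xi=\mathsf U\Psi$, $\Psi_\tau=\mathsf V\Psi$, where \cite{ZS}
\[
\mathsf U=-ik\sigma_3+Q,\qquad
\mathsf V=-ik^2\sigma_3+kQ+\tfrac i2\sigma_3(Q_\xi-Q^2),\qquad
Q=\begin{pmatrix}0&\Phi\\-\bar\Phi&0\end{pmatrix}.
\]
We recall the Darboux description of the $N$-solitons \cite{darboux}. Take
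distinct points $k_j=(-s_j+ir_j)/2$ with $r_j>0$, for $1\le j\le N$. Here $r_j$
is the amplitude and $s_j$ the velocity of the $j$th soliton. The Lax system of
an $N$-soliton has a fundamental solution
\begin{equation}\label{dress}
\Psi=M(\tau,\xi,k)\,e^{-i(k\xi+k^2\tau)\sigma_3},\qquad M=D_N\cdots D_1,\qquad
D_j=1-\frac{k_j-\bar k_j}{k-\bar k_j}\,P_j(\tau,\xi),
\end{equation}
and $\Phi=2\sum_jr_j(P_j)_{12}$. Each $P_j$ is the orthogonal projection onto a
nonzero vector solution, at $k=k_j$, of the Lax system of the preceding
$(j-1)$-soliton. The inverse factors are
$D_j^{-1}=1+(k_j-\bar k_j)P_j/(k-k_j)$.

These are the solutions produced by the bilinear method. They include the
solitons and soliton pairs of Ref.~\cite{YH}. The velocities need not be
distinct, so bound states are included. Each $\Phi(\tau,\cdot)$ is a Schwartz
function. The projections are bounded, and their first derivatives are
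polynomials in $P_j$, the preceding potential and its derivative. By induction,
$\Phi$ and all its derivatives are bounded.

\begin{theorem}\label{zero}
Every bright $N$-soliton has growth rate $\mu=0$.
\end{theorem}

This is expected from the one-dimensional orbital stability of multi-solitons
\cite{multi}. We need an operator bound that is uniform in the starting time,
and we derive it from a form of Kaup's closure relation \cite{kaup}.

\begin{proof}
\emph{Step 1: solutions of the linearized equation.} Let
$F=\left(\begin{smallmatrix}F_0&F_1\\F_2&-F_0\end{smallmatrix}\right)$ satisfy
$F_\xi=[\mathsf U,F]$ and $F_\tau=[\mathsf V,F]$. In components,
\begin{gather*}
F_{0\xi}=\Phi F_2+\bar\Phi F_1,\qquad F_{1\xi}=-2ikF_1-2\Phi F_0,\qquad
F_{2\xi}=2ikF_2-2\bar\Phi F_0,\\
F_{1\tau}=i(|\Phi|^2-2k^2)F_1-(2k\Phi+i\Phi_\xi)F_0,\qquad
F_{2\tau}=-i(|\Phi|^2-2k^2)F_2-(2k\bar\Phi-i\bar\Phi_\xi)F_0 .
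\end{gather*}
Differentiating the first line in $\xi$ and substituting gives
\[
iF_{1\tau}+\tfrac12F_{1\xi\xi}+2|\Phi|^2F_1+\Phi^2F_2=0,\qquad
-iF_{2\tau}+\tfrac12F_{2\xi\xi}+2|\Phi|^2F_2+\bar\Phi^2F_1=0 .
\]
So $(F_1,F_2)^T$ solves Eq.~(\ref{mode}) with $\kappa=0$.

Fix $(s,\xi')$, and put $d=\xi-\xi'$, $\ell=\tau-s\ge0$ and
$\Theta=kd+k^2\ell$. Write $M=M(\tau,\xi,k)$ and $M'=M(s,\xi',k)$. The transfer
matrix
\[
\mathsf T=\Psi(\tau,\xi)\Psi(s,\xi')^{-1}=Me^{-i\Theta\sigma_3}M'^{-1}
\]
has determinant one. It is entire in $k$, because $\mathsf U$ and $\mathsf V$
are polynomials in $k$. For a constant off-diagonal matrix $X$, write
$M'^{-1}XM'=X_+E_{12}+X_-E_{21}+X_0\sigma_3$, where $E_{12},E_{21}$ are the
matrix units. Then
\begin{equation}\label{split}
\mathsf TX\mathsf T^{-1}=e^{-2i\Theta}X_+ME_{12}M^{-1}
+e^{2i\Theta}X_-ME_{21}M^{-1}+X_0M\sigma_3M^{-1}.
\end{equation}
Let $K_+,K_-,K_0$ be the $2\times2$ matrices that map $(X_{12},X_{21})^T$ to the
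off-diagonal entries of the three terms. They have the following properties.
\begin{itemize}
\item[(a)] Their columns solve the linearized equation in $(\tau,\xi)$, since
each term of (\ref{split}) is $\Psi$ times a constant traceless matrix times
$\Psi^{-1}$.
\item[(b)] The matrices $e^{\pm2i\Theta}K_\pm$ and $K_0$ are finite sums of
products $f_1(\tau,\xi)R(k)f_2(s,\xi')$. Here $f_1,f_2$ are smooth and bounded.
The functions $R$ are rational, bounded at infinity, and have poles only among
the $k_j,\bar k_j$.
\item[(c)] As $k\to\infty$, we have $e^{2i\Theta}K_+={\rm diag}(1,0)+O(k^{-1})$,
$e^{-2i\Theta}K_-={\rm diag}(0,1)+O(k^{-1})$ and $K_0=O(k^{-2})$.
\item[(d)] At each pole, $\Res(K_++K_-+K_0)=0$, because the sum is entire.
\end{itemize}
By (b) and (c), the residues of $K_0$ sum to zero. With (d) this gives
\begin{equation}\label{sumres}
\sum_{\rm all\ poles}\Res(K_++K_-)=0 .
\end{equation}

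\emph{Step 2: the propagator.} Let $\mathcal C_+$ and $\mathcal C_-$ run from
$-\infty$ to $+\infty$ and follow the real axis for large $|k|$. Let
$\mathcal C_+$ pass below all poles, and $\mathcal C_-$ above all poles. We claim
that $S_{00}(\tau,s)$ has the kernel
\begin{equation}\label{green}
G=\frac1\pi\Big(\int_{\mathcal C_+}K_+\,dk-\int_{\mathcal C_-}K_-\,dk\Big)\sigma_3 .
\end{equation}
Apply $G$ to $W_0\in C_0^\infty$, integrating over $\xi'$ first. The
$k$-integrand then decays rapidly, and by (a) the result is a smooth solution.

At $\ell=0$, the leading terms in (c) give $\delta(d)\sigma_3^2$, which is the
identity. The $O(k^{-1})$ remainders have symmetric partial integrals that are
bounded locally uniformly in $d$, so we may integrate them over $k$ first. For
$d>0$, close $\mathcal C_+$ downwards and $\mathcal C_-$ upwards. No pole is
enclosed, and the result is zero. For $d<0$, close them the other way. The result
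is $2i\sum\Res(K_++K_-)\sigma_3$, which vanishes by (\ref{sumres}).

The solution therefore starts from $W_0$. Step 3 shows that it is locally bounded
in $L^2$, so by uniqueness it equals $S_{00}(\tau,s)W_0$.

\emph{Step 3: the bound.} Move both contours to the real axis. By (b), the
real-axis integrals are finite sums of products of two bounded multiplication
operators and a bounded Fourier multiplier. They are bounded on $L^2$ uniformly
in $\tau$ and $s$. The remaining kernel is
\begin{equation}\label{Gd}
G_1=2i\Big(\sum_j\Res_{\bar k_j}K_++\sum_j\Res_{k_j}K_-\Big)\sigma_3
=-2i\Big(\sum_j\Res_{k_j}K_++\sum_j\Res_{\bar k_j}K_-\Big)\sigma_3,
\end{equation}
where the second form follows from (\ref{sumres}).

Compute the residue at a pole $\zeta$ on a circle of small radius
$\varepsilon$. By (b),
\begin{equation}\label{resb}
|\Res_\zeta K_\pm|\le C_\varepsilon\,e^{C\varepsilon(|d|+\ell)}\,
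e^{\pm2\,{\rm Im}\zeta\,(d+2\ell\,{\rm Re}\zeta)},\qquad
|\Res_\zeta K_0|\le C_\varepsilon ,
\end{equation}
with $C$ independent of $\varepsilon$. For one of the two signs the last
exponential is at most $1$. By (d), both residues $\Res_\zeta K_\pm$ are
therefore bounded by $2C_\varepsilon e^{C\varepsilon(|d|+\ell)}$.

Put $C_1=1+4\max_j|{\rm Re}\,k_j|$. For $d\ge C_1\ell$, insert (\ref{resb}) into
the first form of (\ref{Gd}). For $d\le-C_1\ell$, insert it into the second. In
both cases $|G_1|\le C_\varepsilon e^{-c_1|d|}$ for some $c_1>0$, provided
$\varepsilon$ is small. For $|d|\le C_1\ell$ we have just seen that
$|G_1|\le C_\varepsilon e^{C\varepsilon\ell}$. Young's inequality gives
\[
\|S_{00}(\tau,s)\|\le C_\varepsilon(1+\tau-s)\,e^{C\varepsilon(\tau-s)} .
\]
Since $\varepsilon$ is arbitrarily small, $\mu=0$.
\end{proof}

Theorems~\ref{main} and \ref{zero}, together with
$d{\bf r}=\nu^3d\xi\,dY\,dZ$, give the main result.

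\begin{corollary}\label{cor}
Let $\Phi$ be any bright $N$-soliton, and let $0<c<\lambda$. Choose the
coefficients of Eq.~(\ref{gp}) as in Eq.~(\ref{coef}), with $\GG=-1$ and
arbitrary $\nu$ and $\gamma$. If $\psi(0)=\psi_\Phi(0)+\rho e^{i\varphi}w_0$ and
$\delta=\|(1+Z^2)w_0\|_{H^4}\le\delta_0$, then $\psi$ exists for all $t\ge0$ and
\[
\sup_{\bf r}|\psi-\psi_\Phi|\le C\delta\,\rho(t)\,e^{-c\tau(t)},\qquad
\int|\psi-\psi_\Phi|^2d{\bf r}\le C\delta^2\rho_0^2\,e^{2\int_0^t\gamma}.
\]
The constants $\delta_0$ and $C$ depend only on $\Phi$, $\lambda$ and $c$.
\end{corollary}

For the modulation (\ref{dn}), both $\rho$ and $\int_0^t\gamma$ are bounded, and
$\tau(t)\ge\beta_0^2(1-m^2)t$. The zigzag solitons, the soliton chains and the
colliding or bound pairs of Ref.~\cite{YH} thus all become exponentially stable
in three dimensions, for every $m<1$ and every $\lambda>0$. The perturbed wave
converges to the same exact solution, with no shift of position or phase.

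The exponents cannot be improved.

\begin{proposition}\label{sharp}
(i) For a bright $N$-soliton, (\ref{decay}) fails for every $c>\lambda$.
(ii) The plane wave $\Phi=e^{i\tau}$, with $\GG=-1$, has $\mu=1$. For it,
(\ref{decay}) fails for every real $c>\lambda-\mu$. In particular, if
$\lambda<\mu$, there is no bound $\|w\|_\infty\le C\delta$.
\end{proposition}

\begin{proof}
Suppose (\ref{decay}) holds. Apply it to $\varepsilon w_0$, divide by
$\varepsilon$, and let $\varepsilon\to0$. It then holds for the solution of
$f_\tau=Lf$ with $f(0)=w_0$. So it suffices to bound such solutions from below.

(i) The phase mode $W_*=(i\Phi,-i\bar\Phi)^T$ solves Eq.~(\ref{mode}) with
$\kappa=0$ and has constant $L^2$ norm. For any $a>0$, Lemma~\ref{lmode} and
Duhamel's formula give
\[
\|S_{pq}(\tau,0)W_*(0)-W_*(\tau)\|\le C\int_0^\tau e^{a(\tau-s)}\kappa(s)\,ds
\le Ce^{a\tau}\big(p^2+q^2e^{2\lambda\tau}\big).
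\]
For small fixed $\varepsilon$, this is at most $\|W_*\|/2$ on the rectangle
$|p|\le\varepsilon e^{-a\tau/2}$, $|q|\le\varepsilon e^{-(\lambda+a/2)\tau}$.

Take $f(0)=i\Phi(0,\xi)e^{-Y^2-Z^2}$. Let $h(Y,Z)$ have as its Fourier transform
a fixed even nonnegative bump, rescaled to this rectangle. Then $\|h\|_{L^1}$ is
independent of $\tau$. Pairing $(f,\bar f)^T$ with $W_*(\tau)h$ gives
\[
\|f(\tau)\|_\infty\|\Phi(\tau)\|_{L^1}\ge C^{-1}e^{-(\lambda+a)\tau}.
\]
Since $\partial_\tau\|\xi\Phi\|_{L^2}\le\|\Phi_\xi\|_{L^2}$, and the right side
is bounded by conservation of mass and energy, we have
$\|\Phi(\tau)\|_{L^1}\le C(1+\tau)$. As $a$ is arbitrary, (i) follows.

(ii) Write $f=e^{i\tau}(f_1+if_2)$ with $f_1,f_2$ real. Their Fourier transforms
in all three variables satisfy
\[
\partial_\tau\tilde f_1=\Omega\tilde f_2,\qquad
\partial_\tau\tilde f_2=(2-\Omega)\tilde f_1,\qquad \Omega=k^2/2+\kappa .
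\]
For $\kappa=0$ the largest growth rate is $1$, attained at $\Omega=1$. With
(\ref{crude}) this gives $\mu=1$.

Let $\tilde f_1(0)=\tilde f_2(0)\ge0$ be an even smooth bump, supported where
$|k^2/2-1|\le\varepsilon$ and $p^2/2\le\varepsilon$, and not identically zero on
$q=0$. If $q^2e^{2\lambda\tau}/2\le\varepsilon$, then
$|\Omega-1|\le3\varepsilon$ throughout $[0,\tau]$. For such $q$, both components
stay nonnegative and their sum grows at least by the factor
$e^{(1-3\varepsilon)\tau}$. Average $f_1+f_2$ over $Z$ against a function whose
transform is a nonnegative bump rescaled to this range of $q$, and evaluate at
the origin. This gives
$\|f(\tau)\|_\infty\ge C^{-1}e^{(1-3\varepsilon-\lambda)\tau}$, which proves (ii).
\end{proof}

\section{Discussions and Conclusions}

Theorem~\ref{main} uses neither integrability nor the sign of the interaction,
and $\Phi$ need not decay in $\xi$. Since $\mu\le\|\Phi\|_\infty^2$, it applies
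to every bounded solution with bounded derivatives as soon as
$\lambda>\|\Phi\|_\infty^2$. For $\GG=1$ this includes the dark solitons
\[
\Phi=\big\{is_1+r_1\tanh[r_1(\xi-s_1\tau)]\big\}\,e^{-i(r_1^2+s_1^2)\tau},
\]
whose snake instability is thus suppressed when $\lambda>r_1^2+s_1^2$. For
$\GG=-1$ it includes the plane wave and the Peregrine rogue wave.

The result has two limits. First, like those of Ref.~\cite{YH}, the exact
solutions are infinite sheets. They are also fed by an inflow along $z$, so they
model the central part of a large condensate near a stagnation point. Second,
the theorem concerns small localized perturbations. The admissible size
$\delta_0$ given by the proof shrinks rapidly as $\lambda\to0$, because a mode
then stays longer in the unstable band.

In summary, the exact bright multi-solitons of the modulated GP equation can be
made asymptotically stable in three dimensions without changing their density.
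The only changes are a saddle phase and an arbitrarily weak expulsive transverse
potential. The stability is nonlinear, holds for every number of solitons and for
all later times, and has the optimal decay exponent $\lambda$.

\end{document}
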